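\documentclass[aps,amsmath,amsfonts,10pt]{revtex4}
\usepackage{amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Phase mode and gapped spectral weight of a lattice Bose gas at every coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the long-wavelength density response of the Bose-Hubbard ground state always has a gapped part. In every dimension, and for every repulsion and filling, a fixed fraction of the $f$-sum rule stays at frequencies bounded away from zero as the volume grows and the wave number tends to zero. The phase mode therefore never exhausts the sum rule, and the phase stiffness lies strictly below its kinetic energy bound. No Bogoliubov or Gutzwiller approximation is made. In the uniform Bose gas the same fraction tends to zero.
\end{abstract}

\maketitle

\section{Introduction}

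The collective modes of a Bose gas are measured by Bragg spectroscopy, in which the rate of energy absorption is proportional to $\omega S(q,\omega)$, with $S$ the dynamic structure factor. The integral of this quantity is fixed by the $f$-sum rule. In Bogoliubov theory all of it belongs to the phase mode, whose frequency $\sqrt{\epsilon_q(\epsilon_q+2nU)}$ vanishes as $q\to0$. Here $\epsilon_q$ is the free particle energy, $n$ the density, $U$ the coupling, and $\hbar=1$. Bhattacherjee \cite{source} proposed that this mode splits into a free particle mode $\epsilon_q$ and a gapped amplitude mode $\epsilon_q+2nU$, at weak as well as strong coupling, both in the uniform gas and in an optical lattice. The transformation used there does not solve the equations of motion, as we explain below. One can still ask whether the exact response has a gapped part at every coupling.

Near the Mott transition there is good evidence for one. An amplitude mode appears in truncated mean-field theories \cite{altman,huber}, in simulations \cite{pollet} and in experiments \cite{bissbort,endres}, and effective field theory relates it to a threshold in the conductivity \cite{podolsky}. At long wavelength the question reduces to whether the total current excites states of nonzero energy. This response vanishes identically in the Bogoliubov and Popov theories \cite{rey} and in Gutzwiller mean-field theory. It becomes nonzero when fluctuations around the Gutzwiller state are included, and in the strongly interacting superfluid it then comes mainly from pairs of one phase and one amplitude quantum \cite{caleffi}. It is also seen numerically in chains \cite{kuhner}. The general exact statement is only that the response is nonnegative, so that the phase stiffness is at most the kinetic energy \cite{swz,hazra}. Leggett's variational argument improves this bound in an inhomogeneous system \cite{leggett,paramekanti}, but gives nothing more when all bonds are equivalent. We know of no earlier proof that the bound is strict throughout the superfluid phase.

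Here we prove that the gapped weight of the Bose-Hubbard model is strictly positive in the thermodynamic limit, for all $U>0$, all fillings and all dimensions. We assume nothing about the phase of the system or the decay of its correlations. We first treat the uniform gas, where this weight is absent, and then the lattice.

\section{The uniform Bose gas}

The Bogoliubov Hamiltonian gives the Heisenberg equation
\begin{equation}
\dot a_q=-i(\epsilon_q+nU)a_q-inU a_{-q}^\dagger .
\end{equation}
The frequencies $\omega_-=\epsilon_q$ and $\omega_+=\epsilon_q+2nU$ were obtained in \cite{source} by taking both $a_q$ and $a_{-q}$ proportional to $e^{-i\omega t}$. But then $a_{-q}^\dagger$ is proportional to $e^{+i\omega t}$, and the exponentials do not cancel. The meaning of $\omega_\pm$ is seen from the quadratures $X=a_q+a_{-q}^\dagger$ and $P=-i(a_q-a_{-q}^\dagger)$, which obey
\begin{equation}
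\dot X=\omega_-P,\qquad \dot P=-\omega_+X .
\end{equation}
Thus $\omega_\pm$ are the two restoring coefficients of a single oscillator, whose frequency is $\sqrt{\omega_+\omega_-}$.

To go beyond this approximation we use the moments
\begin{equation}
M_j(q)=\int\omega^jS(q,\omega)\,d\omega .
\end{equation}
Consider an isotropic three-dimensional gas of particles of unit mass, with a smooth pair potential $v$, pair distribution $g$ and kinetic energy $e_{\rm kin}$ per particle. The sum rule of Puff \cite{puff} reads
\begin{equation}
\frac{M_3(q)}{M_1(q)}=\epsilon_q^2+4\epsilon_qe_{\rm kin}
+n\int g(r)\,(1-\cos q\cdot r)\,(\hat q\cdot\nabla)^2v(r)\,d^3r .
\end{equation}
For a potential of finite range the right side is $O(q^2)$. By Chebyshev's inequality, the fraction of the $f$-sum $M_1$ above any fixed frequency is then $O(q^2)$. No gapped branch keeps a finite share of the density response of the uniform gas as $q\to0$.

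\section{Bose gas in an optical lattice}

We place $N$ bosons on the torus $(\mathbb Z/L\mathbb Z)^d$, $L\ge3$, with
\begin{equation}
H=T+V=-t\sum_x\sum_{y\sim x}a_x^\dagger a_y+\frac U2\sum_xn_x(n_x-1),
\end{equation}
and let $L\to\infty$ with $N/L^d\to n$. By the Perron-Frobenius theorem the ground state $\Omega$, of energy $E_N$, is unique, and its amplitude $\Omega(\eta)$ on every configuration $\eta$ of occupation numbers is positive. In particular $\Omega$ has all the lattice symmetries. With $\rho_q=\sum_xe^{iq\cdot x}n_x$, and $\omega_\ell$ the excitation energy of the excited state $|\ell\rangle$,
\begin{equation}
S(q,\omega)=L^{-d}\sum_\ell|\langle\ell|\rho_q|\Omega\rangle|^2\,\delta(\omega-\omega_\ell).
\end{equation}
The exact equation of motion for the density is
\begin{equation}
[H,\rho_q]=t\sum_{i=1}^d(e^{iq_i}-1)\sum_xe^{iq\cdot x}
\big(a_{x+e_i}^\dagger a_x-a_x^\dagger a_{x+e_i}\big).
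\label{eom}
\end{equation}
We write $e=e_1$ and
\begin{equation}
k=a_e^\dagger a_0-a_0^\dagger a_e,\qquad
K=\sum_x\big(a_{x+e}^\dagger a_x-a_x^\dagger a_{x+e}\big),\qquad
\kappa=2t\av{a_e^\dagger a_0}.
\end{equation}
The total current along $e$ is $itK$, and $0<\kappa\le2tN/L^d$. The $f$-sum rule is $M_1(q)=\kappa\sum_i(1-\cos q_i)$. The phase stiffness, or Drude weight, is the second derivative of the energy per site with respect to a uniform phase on the bonds along $e$. It equals
\begin{equation}
D=\kappa-2t^2L^{-d}\sum_\ell\frac{|\langle\ell|K|\Omega\rangle|^2}{\omega_\ell}.
\label{stiff}
\end{equation}

\medskip\noindent
\textbf{Theorem.} \emph{Let $d\ge1$ and $t,U,n>0$. There are constants $0<\omega_a<\omega_b$, $w>0$ and $q_0>0$ such that, for all sufficiently large $L$ and all lattice wave vectors with $0<|q|\le q_0$,}
\begin{equation}
\int_{\omega_a}^{\omega_b}\omega S(q,\omega)\,d\omega\ \ge\ w\,M_1(q),
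\qquad\qquad D\le(1-w)\,\kappa .
\label{main}
\end{equation}

The proof is by contradiction and uses the unitary transformation $e^{\theta K}$, which acts linearly on the operators $a_x$. Absence of gapped weight means that this transformation costs no energy per site at order $\theta^2$. We show that it then costs none at any order. For large $\theta$ it makes the state of a site a mixture of Gaussians, and the repulsion suppresses high occupations too strongly to allow this.

\subsection{Reduction to a double commutator}

A \emph{polynomial} is a polynomial in finitely many $a_x,a_x^\dagger$, independent of $L$. For a polynomial $Y$ with translates $Y_x$ we put $Y(f)=\sum_xf_xY_x$ and $\hat Y=\sum_xY_x$, so that $K=\hat k$. Constants $C$ may depend on the parameters of the model and on the polynomials and exponents involved, but not on $L$.

A \emph{state} is a density matrix on the torus, or a consistent family of density matrices on the finite subsets of $\mathbb Z^d$. We always require it to be translation invariant, to commute with the particle number, and to have finite moments $\av{n_0^m}$. By the Schwarz and H\"older inequalities these moments bound the expectation of every polynomial. If each moment is bounded along a sequence of states, then on a subsequence all local density matrices and all expectations of polynomials converge. We call the result a \emph{limit state}. Lemma 1 below shows that the moments of $\Omega$ are bounded in $L$.

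For $Y^\dagger=\pm Y$ define
\begin{equation}
b_Y(x)=\av{[Y^\dagger,[H,Y_x]]},\qquad B(Y)=\sum_xb_Y(x).
\end{equation}
The sum has a bounded number of nonzero terms. For real $f$ of finite support,
\begin{equation}
\av{[Y(f)^\dagger,[H,Y(f)]]}=B(Y)\|f\|_2^2-\frac12\sum_{x,y}b_Y(y-x)(f_x-f_y)^2 .
\label{dc}
\end{equation}
In the state $\Omega$ the left side equals $2\av{Y(f)^\dagger(H-E_N)Y(f)}$. We shall prove that in this state
\begin{equation}
\liminf_{L\to\infty}B(k)>0 .
\label{goal}
\end{equation}

This implies the Theorem. Since $H$ and $\Omega$ are real, $M_3$ and $M_5$ equal $\frac12L^{-d}\av{[Z^\dagger,[H,Z]]}$ with $Z=[H,\rho_q]$ and $Z=[H,[H,\rho_q]]$ respectively. We insert Eq.~(\ref{eom}) and expand in $q$. At order $q^2$ the cross terms between different directions vanish by reflection symmetry. Hence, uniformly in $L$,
\begin{equation}
M_1\le C|q|^2,\qquad M_3=\tfrac12t^2B(k)|q|^2+O(|q|^3),\qquad M_5\le C|q|^2 .
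\end{equation}
Splitting the frequency axis into three parts gives
\begin{equation}
M_3\le\omega_a^2M_1+\omega_b^2\int_{\omega_a}^{\omega_b}\omega S\,d\omega+\omega_b^{-2}M_5 .
\end{equation}
For $\omega_a,q_0$ small and $\omega_b$ large, the first inequality in (\ref{main}) follows. For the second, let $m_j=L^{-d}\sum_\ell\omega_\ell^j|\langle\ell|K|\Omega\rangle|^2$. Then $m_1=B(k)/2$ and $m_3=B([H,k])/2\le C$. By Eq.~(\ref{stiff}) and the Schwarz inequality, $\kappa-D=2t^2m_{-1}\ge2t^2m_1^2/m_3$. This is bounded away from zero, while $\kappa$ is bounded above.

\subsection{High occupations}

Let $F_m=\av{a_0^{\dagger m}a_0^m}$, and put $\bar\mu=2U\sup_LN/L^d$.

\medskip\noindent
\textbf{Lemma 1.} \emph{There are $C$ and $m_0$, depending only on $d,t,U,\bar\mu$, such that}
\begin{equation}
F_m\le(C/\sqrt m)^m\qquad(m\ge m_0)
\label{tail}
\end{equation}
\emph{holds (a) in $\Omega$, for every $L$, and (b) in every limit state of a sequence of $N$-particle states with bounded moments and energy $E_N+o(L^d)$.}

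\medskip\noindent
\emph{Proof.} In the ground state with $N'\le N$ particles,
\begin{equation}
\sum_x\av{a_x(H-E_{N'})a_x^\dagger}=\av T+2\av V+2UN'\le UN'^2/L^d+2UN' .
\end{equation}
Here we used $T\ge-2dtN'$ and $E_{N'}\le-2dtN'+UN'^2/(2L^d)$, the latter from the uniform condensate as a trial state. Since $\sum_x\av{a_xa_x^\dagger}=N'+L^d$, we obtain $E_{N'+1}-E_{N'}\le\bar\mu$. So in case (a), every product $A$ of $m$ annihilation operators satisfies
\begin{equation}
{\rm Re}\,\av{A^\dagger[H,A]}\ge-m\bar\mu\av{A^\dagger A}.
\label{stab}
\end{equation}

The same inequality holds in case (b), by the usual argument that a state of minimal energy density is locally stable \cite{bkr}. The operator $G=H-\bar\mu\sum_xn_x$ is at least $E_N-\bar\mu N$ on all sectors with at most $N$ particles. Let $A'=A\Pi$, where $\Pi$ projects on occupations at most $R$ on the sites of $A$. For small $\varepsilon$ consider the operation with Kraus operators $\sqrt\varepsilon A'$ and $(1-\varepsilon A'^\dagger A')^{1/2}$. Apply it at a positive density of translates, so far apart that no term of $G$ meets two of them. The changes of $\av G$ are equal and add up, and their sum is at least $-o(L^d)$. In the limit state the change due to one operation is therefore nonnegative. Dividing by $\varepsilon$ and letting first $\varepsilon\to0$ and then $R\to\infty$ gives ${\rm Re}\,\av{A^\dagger[G,A]}\ge0$, which is (\ref{stab}).

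Now write $A=a^\eta=\prod_xa_x^{\eta_x}$, with $\sum_x\eta_x=m$, and $u(\eta)=\av{A^\dagger A}^{1/2}$. We have
\begin{equation}
[H,a^\eta]=t\sum_x\eta_x\sum_{y\sim x}a^{\eta-\delta_x+\delta_y}
-\Big(V(\eta)+U\sum_x\eta_xn_x\Big)a^\eta .
\end{equation}
We drop the term containing $n_x$, which has a definite sign, and use the Schwarz inequality. Then (\ref{stab}) gives
\begin{equation}
\big(V(\eta)-m\bar\mu\big)\,u(\eta)\le2dtm\,\max_{\eta'}u(\eta'),
\end{equation}
where $\eta'$ differs from $\eta$ by one hop. If $\eta_0\ge m/4$ and $m$ is large, then $V(\eta)-m\bar\mu\ge Um^2/64$. In that case $u(\eta)\le(c/m)\max u(\eta')$, with $c=128dt/U$. Starting from $\eta=m\delta_0$ we can use this $\lceil3m/4\rceil$ times. By H\"older's inequality $u(\eta)^2\le\av{n_0^m}$ for every $\eta$. Also $\av{n_0^m}\le(2m)^m+2^mF_m$, as one sees by separating $n_0<2m$ from $n_0\ge2m$. Thus
\begin{equation}
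F_m\le(c/m)^{3m/2}\big[(2m)^m+2^mF_m\big].
\end{equation}
For large $m$ the last term can be absorbed on the left, and (\ref{tail}) follows. \hfill$\square$

\subsection{Observables that are odd under time reversal}

We next show that every such observable has a bounded static susceptibility. We use the ground state representation familiar from Feynman's theory of helium \cite{feynman}. For functions $G,G'$ of the configuration,
\begin{equation}
\langle G\Omega|H-E_N|G'\Omega\rangle=\sum_{\{\eta,\eta'\}}|H_{\eta\eta'}|\,\Omega(\eta)\Omega(\eta')\,
\overline{\big(G(\eta)-G(\eta')\big)}\,\big(G'(\eta)-G'(\eta')\big).
\label{gsr}
\end{equation}
The sum is over unordered pairs that differ by one hop, and for these $|H_{\eta\eta'}|\ge t$.

\medskip\noindent
\textbf{Lemma 2.} \emph{Let $\pi$ be a fixed finite sequence of hops. Put $r_\pi(\eta)=\Omega(\pi\eta)/\Omega(\eta)$ if these hops can be performed on $\eta$, and $r_\pi(\eta)=0$ otherwise. Then every positive moment of $r_\pi$ under the probability $\Omega(\eta)^2$ is bounded in $L$.}

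\medskip\noindent
\emph{Proof.} The vectors $\psi_x=a_x\Omega$ are positive functions of the configurations of $N-1$ particles. With $\mu=E_N-E_{N-1}\le\bar\mu$ they obey
\begin{equation}
(H-E_{N-1})\psi_x=t\sum_{y\sim x}\psi_y-Un_x\psi_x+\mu\psi_x .
\label{psi}
\end{equation}
For neighbours $x,y$ let $Z_s=\sum\psi_y^s\psi_x^{2-s}$, the sum being over configurations. By symmetry $Z_s$ does not depend on the pair. It is finite for each $L$, and $Z_0=N/L^d$.

Fix $p>2$. The function $\Phi(u,v)=v^pu^{2-p}$ is convex for $u,v>0$, being the square of the nonnegative convex function $u(v/u)^{p/2}$. Its gradient is therefore monotone, and it is homogeneous of degree one. We divide $\psi_x$ and $\psi_y$ by the ground state of $N-1$ particles and apply Eq.~(\ref{gsr}) in that sector. This gives
\begin{equation}
\sum\Big[\partial_u\Phi(\psi_x,\psi_y)\,(H-E_{N-1})\psi_x
+\partial_v\Phi(\psi_x,\psi_y)\,(H-E_{N-1})\psi_y\Big]\ge0 .
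\end{equation}
We insert Eq.~(\ref{psi}), and discard the negative term containing $n_y$ and all negative hopping terms except the one from $x$ to $y$. The result is
\begin{equation}
(p-2)\,t\,Z_{p+1}\le pt\sum_{x'\sim y}\sum\psi_{x'}\psi_y^{p-1}\psi_x^{2-p}
+\sum\big[(p-2)Un_x+2\bar\mu\big]\psi_y^p\psi_x^{2-p}.
\end{equation}
By H\"older's inequality and Lemma 1, the last sum is at most $CZ_{p+1}^{p/(p+1)}$. In the first sum we put $s=p+1-2/p$ and write
\begin{equation}
\psi_{x'}\psi_y^{p-1}\psi_x^{2-p}
=\big(\psi_{x'}^{p+1}\psi_y^{1-p}\big)^{1/(p+1)}\big(\psi_y^s\psi_x^{2-s}\big)^{p/(p+1)} .
\end{equation}
Using H\"older's inequality again, together with $Z_s\le CZ_{p+1}^{s/(p+1)}$, we find
\begin{equation}
Z_{p+1}\le C\Big(Z_{p+1}^{\,1-2/(p+1)^2}+Z_{p+1}^{\,p/(p+1)}\Big).
\end{equation}
Both exponents are less than one. So $Z_{p+1}$ is bounded in $L$, and hence so is every $Z_s$ with $s\ge0$.

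For the single hop from $x$ to $y$, the formula $\psi_x(\xi)=\sqrt{\xi_x+1}\,\Omega(\xi+\delta_x)$ and the Schwarz inequality give $\av{r^p}\le Z_{2p}^{1/2}\av{n_0^{p+1}}^{1/2}$. Finally let $\pi'$ consist of $\pi$ followed by one hop with ratio $r$. The Schwarz inequality and the injective change of variables $\eta\to\pi\eta$ give, for $p>1$,
\begin{equation}
\av{r_{\pi'}^p}\le\av{r_\pi^{2p-2}}^{1/2}\av{r^{2p}}^{1/2}.
\end{equation}
The lemma follows by induction on the number of hops. \hfill$\square$

\medskip\noindent
\textbf{Lemma 3.} \emph{Let $O=-O^\dagger$ be a number-conserving polynomial with real coefficients. Then for large $L$, all $f$ and all $N$-particle vectors $\Psi$,}
\begin{equation}
|\langle\Psi|O(f)|\Omega\rangle|^2\le C\,\|f\|_2^2\,\langle\Psi|H-E_N|\Psi\rangle .
\label{odd}
\end{equation}

\noindent
\emph{Proof.} We use the path method for comparing Dirichlet forms \cite{dsc}. It suffices to take $O=A-A^\dagger$ with $A=a_{y_1}^\dagger\cdots a_{y_m}^\dagger a_{x_1}\cdots a_{x_m}$. Let $A|\eta\rangle=\alpha(\eta)|\eta'\rangle$ and $\Psi=G\Omega$. Then
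\begin{equation}
\langle\Psi|O|\Omega\rangle=\sum_\eta\alpha(\eta)\,\Omega(\eta)\Omega(\eta')\,\overline{\big(G(\eta')-G(\eta)\big)} .
\end{equation}
Fix a sequence of hops that carries $m$ particles from the sites $x_i$ to the sites $y_i$. Whenever $\alpha(\eta)\ne0$ it defines a path $\eta=\eta^0,\eta^1,\dots,\eta^l=\eta'$, whose $j$th step crosses a fixed bond $b_j$. We expand the difference of $G$ along this path. Let $\mathcal E_b$ be the contribution of the bond $b$ to Eq.~(\ref{gsr}) with $G'=G$. By the Schwarz inequality the $j$th term is at most
\begin{equation}
\Big(\frac{\mathcal E_{b_j}}t\Big)^{1/2}
\Big(\sum_\eta\alpha(\eta)^2\,\frac{\Omega(\eta)^2}{\Omega(\eta^{j-1})}\,\frac{\Omega(\eta')^2}{\Omega(\eta^j)}\Big)^{1/2}.
\end{equation}
The last sum is at most the geometric mean of $\sum\alpha^2\,\Omega(\eta)^4/\Omega(\eta^{j-1})^2$ and $\sum\alpha^2\,\Omega(\eta')^4/\Omega(\eta^j)^2$. Taking $\eta^{j-1}$ or $\eta^j$ as the summation variable, each of these is the mean of some $r_\pi^4$ times a polynomially bounded function of finitely many occupations. They are bounded by Lemmas 1 and 2. Thus $|\langle\Psi|O|\Omega\rangle|\le C\sum_j\mathcal E_{b_j}^{1/2}$. We sum over translates with weights $f_x$ and use the Schwarz inequality and $\sum_b\mathcal E_b=\langle\Psi|H-E_N|\Psi\rangle$. This gives (\ref{odd}). \hfill$\square$

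\subsection{States that are invariant under the current}

The operator $K$ generates a free dispersive motion, since
\begin{equation}
[K,a_x]=a_{x+e}-a_{x-e},\qquad[K,a_x^\dagger]=a_{x+e}^\dagger-a_{x-e}^\dagger .
\label{flow}
\end{equation}
Such motions are known to drive states with decaying correlations towards Gaussian states \cite{lanford,cramer}. We cannot assume such decay. We obtain a substitute by conditioning on a noisy observation of the field, an idea taken from stochastic localization \cite{eldan,elalaoui}.

\medskip\noindent
\textbf{Lemma 4.} \emph{If a state on $\mathbb Z^d$ satisfies (\ref{tail}), and $\av{[K,O]}=0$ for every polynomial $O$, then its density is zero.}

\medskip\noindent
\emph{Proof.} We restrict the state to the sites $je$, $j\in\mathbb Z$. Let $(z_j)$ be its Husimi field. This is the stationary sequence of random variables in $\mathbb C=\mathbb R^2$ whose density on a finite set $I$ is $\pi^{-|I|}\langle z|\varrho_I|z\rangle$, where $|z\rangle$ is a coherent state and $\varrho_I$ is the density matrix. Its moments are the anti-normally ordered expectations. For $s\in\mathbb R^2$,
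\begin{equation}
\E\,e^{2s\cdot z_0}=e^{|s|^2}\sum_{m\ge0}\frac{F_m|s|^{2m}}{m!^2}.
\label{mgf}
\end{equation}
This is finite, so the law of the field is determined by its moments.

Let $(\mathcal Dz)_j=z_{j+1}-z_{j-1}$. Then $\mathcal O_\theta=e^{\theta\mathcal D}$ is a real orthogonal convolution with rapidly decaying coefficients,
\begin{equation}
(\mathcal O_\theta z)_j=\sum_lg_lz_{j+l},\qquad\sum_lg_le^{il\varphi}=e^{2i\theta\sin\varphi}.
\end{equation}
A moment of $z$ is a bounded function of its site indices. By Eq.~(\ref{flow}) and the hypothesis, it is annihilated by the sum of the operators $\mathcal D$ acting on each index. This sum is a bounded operator on $\ell^\infty$, so the moment is fixed by its exponential. Hence $\mathcal O_\theta z$ has the same law as $z$.

\emph{Step 1: conditional covariances are square summable.} Put $\zeta_j(\gamma)=\gamma z_j+\beta_j(\gamma)$, where the $\beta_j$ are standard planar Brownian motions, independent of each other and of $z$. For a finite interval $I\ni0$, conditioning on the paths $\zeta_I$ up to time $\gamma$ multiplies the law of $z_I$ by a factor proportional to
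\begin{equation}
\exp\sum_{j\in I}\big(\zeta_j(\gamma)\cdot z_j-\gamma|z_j|^2/2\big).
\label{bayes}
\end{equation}
The conditional mean of $z_0$ is a martingale in $\gamma$. Its derivative with respect to $\zeta_j$ is the $2\times2$ matrix $\Gamma^I_{0j}={\rm Cov}(z_0,z_j\,|\,\zeta_I(\gamma))$. By It\^o's formula its expected quadratic variation is
\begin{equation}
\int_0^\infty\sum_{j\in I}\E\|\Gamma^I_{0j}\|_{\rm HS}^2\,d\gamma\ \le\ \E|z_0|^2 .
\end{equation}
As $I\uparrow\mathbb Z$ at fixed $\gamma$, martingale convergence gives $\Gamma^I_{0j}\to\Gamma_{0j}$ almost surely, where $\Gamma_{ij}={\rm Cov}(z_i,z_j\,|\,\zeta(\gamma))$. By Fatou's lemma we can fix $\gamma>0$ such that
\begin{equation}
\sum_j\E\|\Gamma_{0j}\|_{\rm HS}^2<\infty .
\label{hs}
\end{equation}

\emph{Step 2: $\Gamma_{00}$ is invariant under shifts.} The sequences $z$ and $\zeta=\zeta(\gamma)$ grow at most polynomially, almost surely. On pairs of such sequences the shift and $\mathcal O_\theta$ are commuting bijections. They preserve the law of $(z,\zeta)$ and the $\sigma$-field of $\zeta$. They therefore induce commuting unitary operators $\mathcal T$ and $\mathcal U_\theta$ on square integrable random variables, and these commute with conditioning on $\zeta$. Let $c_r$ be a fixed matrix entry of $\Gamma_{0r}$. From $\mathcal U_\theta\Gamma_{00}=\sum_{l,l'}g_lg_{l'}\Gamma_{ll'}$ we get
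\begin{equation}
\mathcal U_\theta(1-\mathcal T)c_0=\sum_r\phi_r(\mathcal T)(1-\mathcal T)c_r,\qquad
\phi_r(e^{ip})=\sum_lg_lg_{l+r}e^{ilp}.
\label{deph}
\end{equation}
The generating function of the $\phi_r$ is
\begin{equation}
\sum_r\phi_r(e^{ip})e^{ir\varphi}=\exp\big[4i\theta\sin(p/2)\cos(\varphi-p/2)\big].
\end{equation}
Hence $\sum_r|\phi_r|^2=1$ and $|\phi_r|=|J_r(4\theta\sin(p/2))|$, with $J_r$ a Bessel function.

By the first identity and the spectral theorem, the terms with $|r|>R$ in Eq.~(\ref{deph}) have a sum of norm at most $2(\sum_{|r|>R}\E c_r^2)^{1/2}$. By (\ref{hs}) this is small for large $R$, uniformly in $\theta$. By the second identity, $\phi_r(e^{ip})(1-e^{ip})\to0$ for every $p$ as $\theta\to\infty$. So each remaining term tends to zero by dominated convergence. The norm of the left side of Eq.~(\ref{deph}) does not depend on $\theta$, and therefore $\mathcal Tc_0=c_0$.

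\emph{Step 3: $z_0$ is conditionally Gaussian.} Let $\mathcal G$ be the $\sigma$-field of the $\zeta_j$ with $j\ne0$. A shift invariant square integrable function of $\zeta$ agrees almost surely with a $\mathcal G$-measurable one. Indeed, one can approximate it by a function of finitely many $\zeta_j$ and shift these away from the origin. Let $\nu$ be the conditional law of $z_0$ given $\mathcal G$. As in (\ref{bayes}), $\Gamma_{00}$ is the Hessian of
\begin{equation}
\Lambda(y)=\log\int e^{y\cdot z-\gamma|z|^2/2}\,\nu(dz)
\end{equation}
at $y=\zeta_0$. Given $\mathcal G$, the variable $\zeta_0$ has an everywhere positive density, while $\Gamma_{00}$ is fixed. So the smooth function $\Lambda$ has constant Hessian. It follows that $e^{-\gamma|z|^2/2}\nu$ is a multiple of a Gaussian measure, possibly degenerate, and hence that $\nu$ is Gaussian. Let $\alpha$ and $\Sigma$ be its mean and covariance, which are random.

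\emph{Step 4: comparison with (\ref{tail}).} For $\lambda\in\mathbb C$, the function $|z_0-\lambda|^2$ is the anti-normal symbol of $(a_0-\lambda)(a_0-\lambda)^\dagger\ge1$. A bounded nonnegative function of finitely many $\zeta_j$, $j\ne0$, becomes after averaging over the noise the symbol of a positive operator on the other sites. Therefore $\E(|z_0-\lambda|^2\,|\,\mathcal G)\ge1$ almost surely, for a countable dense set of $\lambda$. This gives ${\rm tr}\,\Sigma\ge1$.

Equation (\ref{mgf}) now reads
\begin{equation}
\E\exp\big[2s\cdot\alpha+2s\cdot(\Sigma-\tfrac12)s\big]=\sum_{m\ge0}\frac{F_m|s|^{2m}}{m!^2}.
\end{equation}
Since $F_m^{1/m}\to0$, the right side is $O(e^{\varepsilon|s|})$ for every $\varepsilon>0$. Letting $s\to\infty$ along a countable dense set of directions shows that $\Sigma\le\frac12$ almost surely. With ${\rm tr}\,\Sigma\ge1$ this gives $\Sigma=\frac12$. The same growth bound then forces $\alpha=0$ almost surely. So the left side is identically one, and $F_1=0$. \hfill$\square$

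\subsection{The gapped weight}

We now prove (\ref{goal}). Suppose that $B(k)\to0$ along a sequence of volumes. On a subsequence the ground states converge to a limit state $\av{\cdot}_\infty$ of density $n$, in which $B(k)=0$. We write $\|A\|=\av{A^\dagger A}_\infty^{1/2}$. Let $f_x=\max(0,1-|x|/R)$. Then $\|f\|_2^2$ is of order $R^d$, and the last term of Eq.~(\ref{dc}) is $O(R^{d-2})$. We apply Lemma 3 with $O=k$ and $\Psi=k(f)\Omega$, use Eq.~(\ref{dc}), and let $L\to\infty$. This gives $\|k(f)\|^4\le CR^dR^{d-2}$, that is,
\begin{equation}
\|k(f)\|\le CR^{(d-1)/2}.
\label{hyper}
\end{equation}

Call a Hermitian polynomial $Y$ \emph{stationary} if $\av{[\hat Y,O]}_\infty=0$ for every polynomial $O$. The energy density $h$, with $\hat h=H$, is stationary. If $Y$ is stationary, the map $\delta=[\hat Y,\,\cdot\,]$ is symmetric for the scalar product $\av{A^\dagger A'}_\infty$. Hence $\|\delta^lA\|^2\le\|\delta^{l-1}A\|\,\|\delta^{l+1}A\|$, and so
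\begin{equation}
\|\delta A\|\le\|A\|^{1-1/l}\,\|\delta^lA\|^{1/l}\qquad(l\ge1).
\end{equation}
We take $A=Z(f)$ for a polynomial $Z$. Then $\delta^lA=(\delta^lZ)(f)$ has norm at most $C_lR^d$, by the triangle inequality. Choosing $l$ large, we see that the property
\begin{equation}
\|Z(f)\|=O\big(R^{(d-1)/2+\varepsilon}\big)\quad\text{for every }\varepsilon>0
\label{small}
\end{equation}
passes from $Z$ to $[\hat Y,Z]$ whenever $Y$ is stationary.

Define
\begin{equation}
Y^{(0)}=h,\qquad Y^{(j+1)}=[\hat Y^{(j)},k],\qquad\text{so that}\qquad\hat Y^{(j+1)}=[\hat Y^{(j)},K].
\end{equation}
These polynomials are Hermitian, conserve the particle number and have real coefficients. We claim that all of them are stationary.

Assume that $Y^{(j)}$ is stationary, and put $Y=Y^{(j+1)}$. By (\ref{hyper}), property (\ref{small}) holds for $k$. It therefore holds for $Y$, and then for $[H,Y]$. The left side of Eq.~(\ref{dc}) is at most $2\|Y(f)\|\,\|[H,Y(f)]\|=o(R^d)$ in absolute value. Hence $B(Y)=0$ in the limit state.

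Now let $O$ be as in Lemma 3. In finite volume $\av{[\hat Y,O]}=2L^{-d}\langle\hat Y\Omega|\hat O|\Omega\rangle$. Lemma 3 with $f=1$ and $\Psi=\hat Y\Omega$ gives
\begin{equation}
|\av{[\hat Y,O]}|^2\le C\,B(Y)\longrightarrow0 .
\end{equation}
If instead $O$ is Hermitian with real coefficients, then $[\hat Y,O]$ is a real antisymmetric matrix and has zero expectation in the real vector $\Omega$. The expectation also vanishes if $O$ is a monomial that changes the particle number. These three classes span all polynomials, and the claim follows by induction.

In particular $\av{Y^{(j+1)}}_\infty=\av{[\hat Y^{(j)},k]}_\infty=0$ for all $j\ge0$. Consider now the translation invariant $N$-particle vectors $\Omega_\theta=e^{\theta K}\Omega$. Their excess energy per site is
\begin{equation}
L^{-d}\big(\langle\Omega_\theta|H|\Omega_\theta\rangle-E_N\big)
=\sum_{j\ge1}\frac{\theta^j}{j!}\,L^{-d}\av{\hat Y^{(j)}},
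\label{series}
\end{equation}
where $\hat Y^{(j)}$ is the $j$-fold commutator of $H$ with $K$ on the torus. By Eq.~(\ref{flow}), commuting with $K$ turns a normally ordered monomial of degree at most four into at most eight such monomials. Thus $L^{-d}|\av{\hat Y^{(j)}}|\le C8^j$, with $C$ independent of $j$ and $L$. Each term of the series tends to zero along our subsequence. So (\ref{series}) tends to zero, uniformly for bounded $\theta$. Equation (\ref{flow}) also gives $\|a_0^m\Omega_\theta\|\le e^{2m|\theta|}\av{n_0^m}^{1/2}$, so the moments of $\Omega_\theta$ are bounded in $L$.

Fix $\Theta>0$ and let $\av{\cdot}^\Theta$ be a limit state of the mixtures $\Theta^{-1}\int_0^\Theta|\Omega_\theta\rangle\langle\Omega_\theta|\,d\theta$. Lemma 1(b) applies to this state and to every limit state of $\Omega_\Theta$. They therefore satisfy (\ref{tail}) with constants independent of $\Theta$. Integrating $\frac{d}{d\theta}\langle\Omega_\theta|O|\Omega_\theta\rangle=\langle\Omega_\theta|[O,K]|\Omega_\theta\rangle$ from $0$ to $\Theta$ then gives
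\begin{equation}
|\av{[K,O]}^\Theta|\le C/\Theta
\end{equation}
for every polynomial $O$, with $C$ independent of $\Theta$. Any limit state of $\av{\cdot}^\Theta$ as $\Theta\to\infty$ satisfies the hypotheses of Lemma 4 and has density $n>0$. This contradiction proves (\ref{goal}), and with it the Theorem. \hfill$\square$

\medskip
The root mean square frequency $\sqrt{M_3/M_1}$ of the Bragg absorption thus stays positive as $q\to0$ in the lattice, however weak the repulsion, whereas it vanishes in the uniform gas. Bogoliubov theory misses this because its ground state contains only pairs of opposite momenta and is annihilated by $K$. The Theorem does not say that the gapped weight forms a sharp line, and it does not place it at $2nU$. The constants come from a compactness argument and are not explicit. The interpretation of this weight near the Mott transition, as the emission of an amplitude quantum together with a phase quantum, rests on the approximate theories \cite{podolsky,caleffi}.

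\begin{thebibliography}{99}
\bibitem{source} A. B. Bhattacherjee, \emph{Amplitude and phase mode in a Bose Einstein condensate}, arXiv:1109.3377 (2011).
\bibitem{altman} E. Altman and A. Auerbach, Phys. Rev. Lett. \textbf{89}, 250404 (2002).
\bibitem{huber} S. D. Huber, E. Altman, H. P. B\"uchler and G. Blatter, Phys. Rev. B \textbf{75}, 085106 (2007).
\bibitem{pollet} L. Pollet and N. Prokof'ev, Phys. Rev. Lett. \textbf{109}, 010401 (2012).
\bibitem{bissbort} U. Bissbort \emph{et al.}, Phys. Rev. Lett. \textbf{106}, 205303 (2011).
\bibitem{endres} M. Endres \emph{et al.}, Nature \textbf{487}, 454 (2012).
\bibitem{podolsky} D. Podolsky, A. Auerbach and D. P. Arovas, Phys. Rev. B \textbf{84}, 174522 (2011).
\bibitem{rey} A. M. Rey, K. Burnett, R. Roth, M. Edwards, C. J. Williams and C. W. Clark, J. Phys. B \textbf{36}, 825 (2003).
\bibitem{caleffi} F. Caleffi, M. Capone, C. Menotti, I. Carusotto and A. Recati, Phys. Rev. Research \textbf{2}, 033276 (2020).
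\bibitem{kuhner} T. D. K\"uhner, S. R. White and H. Monien, Phys. Rev. B \textbf{61}, 12474 (2000).
\bibitem{swz} D. J. Scalapino, S. R. White and S. Zhang, Phys. Rev. B \textbf{47}, 7995 (1993).
\bibitem{hazra} T. Hazra, N. Verma and M. Randeria, Phys. Rev. X \textbf{9}, 031049 (2019).
\bibitem{leggett} A. J. Leggett, J. Stat. Phys. \textbf{93}, 927 (1998).
\bibitem{paramekanti} A. Paramekanti, N. Trivedi and M. Randeria, Phys. Rev. B \textbf{57}, 11639 (1998).
\bibitem{puff} R. D. Puff, Phys. Rev. \textbf{137}, A406 (1965).
\bibitem{bkr} O. Bratteli, A. Kishimoto and D. W. Robinson, Commun. Math. Phys. \textbf{64}, 41 (1978).
\bibitem{feynman} R. P. Feynman, Phys. Rev. \textbf{94}, 262 (1954).
\bibitem{dsc} P. Diaconis and L. Saloff-Coste, Ann. Appl. Probab. \textbf{3}, 696 (1993).
\bibitem{lanford} O. E. Lanford and D. W. Robinson, Commun. Math. Phys. \textbf{24}, 193 (1972).
\bibitem{cramer} M. Cramer, C. M. Dawson, J. Eisert and T. J. Osborne, Phys. Rev. Lett. \textbf{100}, 030602 (2008).
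\bibitem{eldan} R. Eldan, Probab. Theory Relat. Fields \textbf{176}, 737 (2020).
\bibitem{elalaoui} A. El Alaoui and A. Montanari, IEEE Trans. Inf. Theory \textbf{68}, 7423 (2022).
\end{thebibliography}

\end{document}
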